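\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\zz}{\mathsf{z}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\PFH}{\mathrm{PFH}}
\newcommand{\Hilb}{\mathrm{Hilb}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
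\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Quasi-polynomial Macdonald polynomials and parabolic sheaves]{A geometric realization of quasi-polynomial Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the correspondence between partially-symmetric Macdonald polynomials and parabolic flag Hilbert schemes to moduli spaces of framed parabolic sheaves of every rank and parabolic type. The torus-fixed points correspond to stable limits of partial symmetrizations of the quasi-polynomial (metaplectic) Macdonald polynomials of Sahi, Stokman, and Venkateswaran. The correspondence matches the geometric operators with explicit operators from the double affine Hecke algebra. It also holds without localization: the equivariant $K$-theory of the punctual locus is identified with an explicit lattice of Hall-Littlewood functions.
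\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ denote the ring of symmetric functions and $\Hilb_d$ the Hilbert scheme of $d$ points in $\C^2$. Haiman \cite{H} showed that the modified Macdonald functions are the images of the torus-fixed points under an isomorphism
\[
\bigoplus_{d\ge0}K_\T(\Hilb_d)_{\mathrm{loc}}\longrightarrow\Lambda .
\]
Using the double Dyck path algebra of \cite{CM}, Carlsson, Gorsky, and Mellit \cite{CGM} enlarged this to an isomorphism
\begin{equation}\label{E:CGM}
\bigoplus_{d\ge k}K_\T(\PFH_{d,d-k})_{\mathrm{loc}}\longrightarrow\Lambda[y_1,\dotsc,y_k],
\end{equation}
where $\PFH_{d,d-k}$ is the parabolic flag Hilbert scheme. Goodberry and Orr \cite{GO} conjectured that \eqref{E:CGM} takes fixed points to modified partially-symmetric Macdonald functions. They proved that this assignment is compatible with the Hecke operators and with the degree one Pieri operator. The conjecture was then proved by Orr and Bechtloff Weising \cite{OBW}, and Cho and Oh \cite{CO} have since given a combinatorial formula for the same classes.

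All of these results concern sheaves of rank one. The varieties $\PFH_{d,d-k}$ belong to the family of moduli spaces $\cM_\theta$ of framed parabolic sheaves on the plane, which also contains the Gieseker spaces and the affine Laumon spaces. Gonz\'alez, Gorsky, and Simental \cite{GGS} extended the geometric action of \cite{CGM} to parabolic Gieseker spaces of any rank and described it in the fixed-point basis. Shifted quantum toroidal algebras act on the $K$-theory of Laumon spaces (see \cite{N}). In the absence of a parabolic structure, there is also a Fock space model in terms of generalized Macdonald functions \cite{A+}.

This leads us to ask: \textit{which polynomials replace the partially-symmetric Macdonald polynomials on an arbitrary $\cM_\theta$, and what becomes of the isomorphism before localization?} The answer involves a family which came from metaplectic Whittaker functions, namely the quasi-polynomial Macdonald polynomials $E_\nu$ of Sahi, Stokman, and Venkateswaran \cite{SSV1,SSV2}.

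\begin{thm*}[see Theorem~\ref{T:main}]
For every rank $r$ and every parabolic type $\theta$, the assignment
\[
[p]\longmapsto H_p=\lim_{n\to\infty}\frac{P_\theta E_{\nu(p)}}{([n]!)^r}
\]
on fixed-point classes defines an isomorphism $\Phi:K_\T(\cM_\theta)_{\mathrm{loc}}\to V_\theta$. It turns push-forward into Hecke symmetrization, pull-back along an elementary modification into inclusion of invariants, and tautological classes into Cherednik operators. It restricts to an isomorphism
\[
G_\T(\cL_\theta)\overset{\sim}{\longrightarrow}V_\theta^\cA
\]
over the representation ring $\cA$ of $\T$.
\end{thm*}

Here $E_{\nu(p)}$ is a quasi-polynomial in $rn$ variables, normalized to have principal specialization $1$, and $P_\theta$ is the Hecke symmetrizer of a Young subgroup. The space $V_\theta$ consists of symmetric functions in $r$ infinite alphabets and several finite ones. The subvariety $\cL_\theta\subset\cM_\theta$ is the punctual locus, $G_\T$ is the Grothendieck group of equivariant coherent sheaves, and $V_\theta^\cA$ is spanned by explicit multiples of products of Hall-Littlewood functions.

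For parabolic Gieseker spaces we obtain a polynomial model for the operators of the double Dyck path algebra, together with the rank $r$ form of the main theorem of \cite{GO} (Corollary~\ref{C:CM}). When $r=1$, that corollary gives back \eqref{E:CGM} and, up to a change of conventions, the theorem of \cite{OBW}. Our proofs do not use that theorem or Haiman's. We make no positivity assertion, and the Schur coefficients of $H_p$ have both signs already for $r=2$.

The use of partially symmetrized double affine Hecke algebras in this setting was suggested in \cite{CGM} and developed by Ion and Wu \cite{IW} and by Bechtloff Weising \cite{BW}. We borrow the idea of $t$-adic limits from \cite{IW}.

\section{Quasi-polynomial Macdonald polynomials}

Fix $r\ge1$. Let $\cA=\Z[q^{\pm1},t^{\pm1},u_1^{\pm1},\dotsc,u_r^{\pm1}]$ and let $\K$ be its field of fractions. Limits in finite-dimensional $\K$-vector spaces refer to the $t$-adic valuation. We write $[b]!=\prod_{i=1}^b\frac{1-t^i}{1-t}$, and square brackets after a symmetric function denote plethystic substitution.

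\subsection{Colored polynomials}

Let $W=\K[x]\otimes\K^r$. Its basis vectors $x^he_a$ are called \textit{letters}, of height $h$ and color $a$. Tensor products of letters are called \textit{words}. We identify $W^{\otimes N}$ with $\K[x_1,\dotsc,x_N]\otimes(\K^r)^{\otimes N}$. Let $T_i$ act on factors $i,i+1$ of $(\K^r)^{\otimes N}$ by
\[
e_a\otimes e_b\longmapsto
\begin{cases}e_b\otimes e_a&a\le b,\\ t\,e_b\otimes e_a+(1-t)\,e_a\otimes e_b&a>b.\end{cases}
\]
For a polynomial $f$ and $v\in(\K^r)^{\otimes N}$, put
\begin{equation}\label{E:T}
T_i(fv)=s_i(f)\,T_i(v)+\partial_i(f)\,v,\qquad
\partial_i=\frac{(t-1)x_i}{x_{i+1}-x_i}(1-s_i),
\end{equation}
where $s_i$ exchanges $x_i$ and $x_{i+1}$. This is the action of the affine Hecke algebra induced from the standard Hecke module $(\K^r)^{\otimes N}$. Thus the $T_i$ satisfy the braid relations, and with $S_i=T_i+t-1$ we have
\begin{equation}\label{E:rel}
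T_iS_i=t,\qquad T_ix_{i+1}=x_iS_i,\qquad S_ix_i=x_{i+1}T_i .
\end{equation}
On scalar polynomials, $T_i$ means the Demazure-Lusztig operator $s_i+\partial_i$. A star denotes the substitution $t\mapsto t^{-1}$, so that $tT_i^*=ts_i-\partial_i$.

Now let $N=rn$, and let $\cP_n\subset W^{\otimes N}$ be spanned by the words in which each color occurs $n$ times. Define operators on $\cP_n$ by
\begin{gather*}
\rho(v\otimes x^he_a)=u_aq^{h-1}t^{-(a-1)n}\,x^he_a\otimes v\qquad(v\in W^{\otimes(N-1)}),\\
\gamma=x_1\rho,\qquad Y_i=T_{i-1}\dotsm T_1\,\rho\,S_{N-1}\dotsm S_i .
\end{gather*}
We have $\rho T_i=T_{i+1}\rho$ for $i\le N-2$ and $\rho^2T_{N-1}=T_1\rho^2$. Also $\rho x_i=x_{i+1}\rho$ for $i<N$, and $\rho x_N=qx_1\rho$. These are the relations of the double affine Hecke algebra. As usual, they imply that the $Y_i$ commute, that $T_i$ commutes with $Y_l$ for $l\ne i,i+1$, and that
\begin{equation}\label{E:Yrel}
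T_iY_iT_i=tY_{i+1},\qquad Y_{i+1}\gamma=\gamma Y_i\quad(i<N),\qquad Y_1\gamma=q\gamma Y_N .
\end{equation}

\begin{rem}
Choose real numbers $0\le c_1<\dotsb<c_r<1$, and write $x_i^{-h-c_a}$ for the letter $x^he_a$ in the $i$th factor. After the words are rescaled by powers of $t^{1/2}$, the operator $t^{-1/2}T_i$ becomes the truncated Demazure-Lusztig operator of \cite{SSV2}. In this way $\cP_n$ becomes a subspace of a quasi-polynomial representation of type $GL_N$, with the $u_a$ supplying its torus parameter. The choice $c_a=(a-1)/r$ is the one relevant to the metaplectic polynomials of \cite{SSV1}. The next two results are in substance contained in \cite{SSV2}. We prove them in order to fix normalizations.
\end{rem}

\subsection{Eigenfunctions}

The \textit{principal specialization} $\ev:\cP_n\to\K$ sets $x_i=t^{i-1}$ and sends every $e_{a_1}\otimes\dotsb\otimes e_{a_N}$ to $1$. By \eqref{E:T}, $\ev\circ T_i=\ev$. For a word $\nu=x^{h_1}e_{a_1}\otimes\dotsb\otimes x^{h_N}e_{a_N}$, set
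\[
\overline\nu_i=u_{a_i}q^{h_i-1}t^{c_i(\nu)},\qquad
c_i(\nu)=\#\{l\mid a_l=a_i,\ (h_l,l)>(h_i,i)\},
\]
where pairs are ordered lexicographically. Let $s_i\nu$ be $\nu$ with its letters $i,i+1$ exchanged. Let $\nu^+$ be obtained by moving the last letter to the front and raising its height by one.

\begin{prop}\label{P:E}
The space $\cP_n$ has a unique basis $\{E_\nu\}$ with $Y_iE_\nu=\overline\nu_iE_\nu$ and $\ev(E_\nu)=1$. Writing $w=\overline\nu$, we have
\begin{equation}\label{E:TE}
T_iE_\nu=\frac{(t-1)w_{i+1}}{w_i-w_{i+1}}E_\nu+\frac{w_i-tw_{i+1}}{w_i-w_{i+1}}E_{s_i\nu},\qquad
\gamma E_\nu=w_NE_{\nu^+}.
\end{equation}
\end{prop}

\begin{proof}
Let $\nu^0=e_r^{\otimes n}\otimes\dotsb\otimes e_1^{\otimes n}$. In $Y_i\nu^0$, each $S_l$ acts as $t$ times a transposition and each $T_l$ acts as a transposition. This gives $Y_i\nu^0=\overline{\nu^0_i}\,\nu^0$, so we take $E_{\nu^0}=\nu^0$.

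Suppose $E_\nu$ has been found, and put $\alpha=(t-1)w_{i+1}/(w_i-w_{i+1})$. By \eqref{E:Yrel}, $(T_i-\alpha)E_\nu$ has $Y$-weight $s_iw$, and its principal specialization is $1-\alpha$. If $s_i\nu\ne\nu$, then $s_iw=\overline{s_i\nu}$ and $\alpha\neq1$, so we obtain $E_{s_i\nu}$. Similarly, $\gamma E_\nu$ has weight $\overline{\nu^+}$. Its specialization is $w_N$, because
\begin{equation}\label{E:gamma}
\gamma=x_1T_1^{-1}\dotsm T_{N-1}^{-1}Y_N .
\end{equation}
Every word is reached from $\nu^0$ by these moves. Distinct words have distinct weights, so counting dimensions in each degree shows that the $E_\nu$ form a basis and that the spectrum is simple. This proves uniqueness, and it proves \eqref{E:TE} except when $s_i\nu=\nu$. In that case $\alpha=1$ and $s_iw$ is not in the spectrum, so $T_iE_\nu=E_\nu$, as required.
\end{proof}

\subsection{Partial symmetrization}

Divide $\{1,\dotsc,N\}$ into consecutive blocks of sizes $N_1,\dotsc,N_m$. Let $P=\sum_gS_g$, summed over the corresponding Young subgroup, where $S_g$ is the product of the $S_i$ along a reduced word. Then $T_iP=PT_i=P$ for $s_i$ in this subgroup.

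\begin{lem}\label{L:sym}
We have
\[
PE_\nu=\sum_{\nu'}c(\overline{\nu'})E_{\nu'},\qquad
c(w)=\prod_{\substack{i<l\\ \text{in the same block}}}\frac{w_l-tw_i}{w_l-w_i},
\]
where $\nu'$ runs over the distinct rearrangements of $\nu$ within blocks.
\end{lem}

\begin{proof}
By \eqref{E:TE}, the vectors in the span of these $E_{\nu'}$ which are fixed by all the relevant $T_i$ form a line, and both sides lie on it. It remains to compare principal specializations. On the left we get $\prod_j[N_j]!$. By \cite[III, (1.4)]{M}, this is the sum of $c(w)$ over all permutations $w$ of $\overline\nu$ within blocks.

The eigenvalues belonging to equal letters in one block form a geometric progression of ratio $t$. A permutation $w$ is of the form $\overline{\nu'}$ exactly when the exponents of $t$ decrease from left to right in each such progression. Otherwise $w_l=tw_i$ for some $i<l$ in one block, and $c(w)=0$.
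\end{proof}

\subsection{Stable subspaces}

Call $U\subset W$ \textit{admissible} if $U=xW+\sum_{b\ge a}\K e_b$ for some $1\le a\le r+1$.

\begin{lem}\label{L:adm}
If $U\subset U'$ are admissible, then $S_1$ maps $U\otimes U'$ onto $U'\otimes U$. Consequently, if $U_1\subset\dotsb\subset U_N$ are admissible, every $Y_i$ preserves $\cP_n\cap(U_1\otimes\dotsb\otimes U_N)$.
\end{lem}

\begin{proof}
For $v=e_a\otimes e_b$ we have
\[
S_1(fv)|_{x_2=0}=f(0,x_1)S_1(v),\qquad
S_1(fv)|_{x_1=0}=f(x_2,0)T_1(v)+(t-1)f(0,x_2)v .
\]
All second colors in $S_1(v)$ are at least $a$, and all first colors in $T_1(v)$ are at least $b$. Hence $S_1(U\otimes U')\subset U'\otimes U$. Equality holds because $S_1$ is injective and preserves degree. It follows that $T_1=tS_1^{-1}$ maps $U'\otimes U$ onto $U\otimes U'$. The last assertion now follows from the definition of $Y_i$.
\end{proof}

\section{Parabolic sheaves}

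The facts recalled in \S\ref{S:moduli} and \S\ref{S:fixed} are standard; see \cite[\S2]{FR}, \cite[\S3]{N}, and, for framings in which some ranks vanish, \cite[\S2]{CDM}.

\subsection{Moduli spaces}\label{S:moduli}

A \textit{type} is a tuple $\theta=(r_1,\dotsc,r_m;d_0,\dotsc,d_m)$ of integers with $r_j\ge0$, $\sum r_j=r$ and $d_m=d_0$. We call $j\in\{1,\dotsc,m\}$ a \textit{block} of rank $r_j$, and put $k_j=d_{j-1}-d_j$. Let $j(1)\ge\dotsb\ge j(r)$ be the sequence in which each $j$ occurs $r_j$ times.

Let $\xi,\eta$ be coordinates on $\C^2\subset\PP^1\times\PP^1$, and let $\Delta$ be the line $\eta=0$. The \textit{standard chain} is
\[
\cE_i^0=\bigoplus_{j(a)\le i}\cO(\Delta)f_a\oplus\bigoplus_{j(a)>i}\cO f_a\qquad(0\le i\le m).
\]
The space $\cM_\theta$ parametrizes chains of torsion-free sheaves
\[
\cE_0\subset\cE_1\subset\dotsb\subset\cE_m=\cE_0(\Delta)
\]
with $\chi(\cE^0_i)-\chi(\cE_i)=d_i$, together with an identification with the standard chain along the divisor at infinity. It is a chainsaw quiver variety, and it is open and closed in the fixed locus of $\Z/m\Z$ on a Gieseker space. In particular it is smooth, of pure dimension
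\begin{equation}\label{E:dim}
\dim\cM_\theta=\sum_jr_j(d_{j-1}+d_j).
\end{equation}
It is empty if some $d_i$ is negative. If all $d_i$ vanish it is a point, which we call the \textit{vacuum}.

The quotient $\cG_j=\cE_j/\cE_{j-1}$ is a sheaf of rank $r_j$ on $\Delta$, locally free at infinity. If $r_j=0$, it has length $k_j$. Blocks with $r_j=k_j=0$ may be inserted or deleted at will. A block with $r_j=0$ and $k_j=1$ is a \textit{singleton}.

\begin{ex}\label{X:Gies}
The type $(0^k,r;\,d,d-1,\dotsc,d-k,d)$ consists of $k$ singletons followed by a block of rank $r$. It gives the parabolic Gieseker space of \cite{GGS}, which is $\PFH_{d,d-k}$ when $r=1$.
\end{ex}

The torus $\T=(\C^*)^{r+2}$ acts so that $\xi,\eta,f_a$ have weights $t,q,u_a$. We write $K_\theta=K_\T(\cM_\theta)\otimes_\cA\K$. The \textit{punctual locus} $\cL_\theta\subset\cM_\theta$ consists of the chains with $\cE_i\subset\cE_i^0$ for which every $Q_i=\cE_i^0/\cE_i$ is supported at the origin. It is the central fiber of the map to the Uhlenbeck space, so it is projective and is paved by Bia\l ynicki-Birula cells. Hence $G_\T(\cL_\theta)$ is a free $\cA$-module \cite[\S5.5]{CG}. By the localization theorem it embeds in $K_\theta$, and we denote its image by $K_\theta^\cA$.

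\subsection{Fixed points}\label{S:fixed}

The $\T$-fixed points $p$ are the chains of monomial submodules. The classes $[p]$ of their skyscraper sheaves form a basis of $K_\theta$.

We call a pair $(a,c)$ with $1\le a\le r$ and $c\ge0$ a \textit{column}. Given $p$, there is a unique pair $(h,j)$ with $1\le j\le m$ such that $\eta^{h-1}\xi^cf_a$ lies in $\cE_j$ but not in $\cE_{j-1}$. We say that the column has \textit{position} $(h,j)$, lies in block $j$, and has weight $u_aq^{h-1}t^c$. It is \textit{at rest} if its position is $(0,j(a))$.

An assignment of positions comes from a fixed point exactly when, for each $a$, the positions weakly decrease with $c$ in lexicographic order and almost all columns are at rest. The type is recovered as follows. The sum of all heights $h$ is $d_0$, and for large $n$ block $j$ contains $r_jn+k_j$ of the columns with $c<n$.

We use $Q_i$ also for its character at $p$, and a bar for the dual character. Put $F_j=q^{-1}\sum_{j(a)=j}u_a$. The sum of the weights of the columns in block $j$ is
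\[
G_j=\frac{F_j}{1-t}+Q_{j-1}-Q_j .
\]
The cotangent character of $\cM_\theta$ is the $\Z/m\Z$-invariant part of that of the Gieseker space \cite{NY}, namely
\begin{equation}\label{E:cot}
T^*_p\cM_\theta=\sum_{j=1}^m\Big((1-t)G_j\overline{Q_j}+tQ_{j-1}\overline{F_j}\Big).
\end{equation}

\subsection{Geometric operators}\label{S:ops}

Omitting one sheaf $\cE_j$ with $0<j<m$ defines a \textit{forgetful map} $\pi$, which unites two adjacent blocks. It preserves punctual loci, and we put $\pi_*[p]=[\pi(p)]$. We write $\mu$ for $\pi$ when the left block is a singleton, and $\sigma$ when the right block is a singleton. Thus $\mu_*$ \textit{merges} a singleton into the block on its right, and $\sigma^*$ \textit{detaches} a singleton from the right end of a block.

Each singleton defines a line bundle on $\cM_\theta$, and we write $\zz$ for multiplication by it. The eigenvalue of $\zz$ on $[p]$ is the weight of the one column in that block.

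If the last block is a singleton, the \textit{rotation} $\varrho$ replaces $\cE_\bullet$ by $\cE_{m-1}(-\Delta)\subset\cE_0\subset\dotsb\subset\cE_{m-1}$. It is an isomorphism onto the moduli space in which that singleton comes first, and it identifies the punctual loci. At a fixed point it moves the singleton's column from $(h,m)$ to $(h+1,1)$.

\section{Main theorem}

\subsection{Correspondence between indexing sets}

Fix $\theta$ and let $n$ be large. Divide $\{1,\dotsc,rn\}$ into blocks of sizes $N_j=r_jn+k_j$, and let $P_\theta$ be the corresponding symmetrizer. Given a fixed point $p$, form a word $\nu(p)$ by placing a letter $x^he_a$ in block $j$ for each column $(a,c)$ with $c<n$ and position $(h,j)$. Since positions decrease with $c$, the eigenvalues $\overline{\nu(p)}_i$ in block $j$ are the weights of these columns. Define
\[
H_p^{(n)}=\frac{P_\theta E_{\nu(p)}}{([n]!)^r}.
\]
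By Lemma~\ref{L:sym}, the order of the letters within a block does not matter.

\subsection{Stability}

Let $W_j=xW+\sum_{j(a)\le j}\K e_a$. These subspaces are admissible, and $xW=W_0\subset\dotsb\subset W_m=W$. Let $V_\theta^{(n)}$ be the space of vectors of degree $d_0$ in
\[
\cP_n\cap\big(W_1^{\otimes N_1}\otimes\dotsb\otimes W_m^{\otimes N_m}\big)
\]
which are fixed by $T_i$ whenever $i,i+1$ lie in one block. We will identify these spaces for different $n$.

A \textit{content} is a nonnegative integer matrix $\kappa=(\kappa_{ja})$ with row sums $N_j$ and column sums $n$. It is determined by its entries with $j\ne j(a)$, and for large $n$ the conditions on these entries do not involve $n$. Let $e_\kappa^{\downarrow}$ (resp.\ $e_\kappa^\uparrow$) be the word of degree zero whose $j$th block has $\kappa_{ja}$ letters of color $a$, in weakly decreasing (resp.\ increasing) order. In either word, $X_{ja}$ denotes the set of variables at these $\kappa_{ja}$ places.

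For $\Psi\in V_\theta^{(n)}$, let $\psi_\kappa$ be the coefficient of $e_\kappa^\downarrow$. It is symmetric in each $X_{ja}$, and
\begin{equation}\label{E:div}
\psi_\kappa\text{ has degree $d_0$ and is divisible by every variable of $X_{ja}$ for $j<j(a)$.}
\end{equation}
If $\psi_\kappa\ne0$, this bounds the $\kappa_{ja}$ with $j<j(a)$ independently of $n$. Those with $j>j(a)$ are then bounded as well, because
\[
\sum_{j(a)\le i<j}\kappa_{ja}-\sum_{j\le i<j(a)}\kappa_{ja}=d_i-d_0 .
\]

\begin{dfn}
Let $X_{ja}$ be an infinite alphabet if $j=j(a)$, and an alphabet of size $\kappa_{ja}$ otherwise. Let $V_\theta$ be the direct sum over $\kappa$ of the subspaces of $\bigotimes_{j,a}\Lambda(X_{ja})$ defined by \eqref{E:div}, where $\Lambda(X)$ is the ring of symmetric functions in $X$ over $\K$. The \textit{coordinates} of $\Psi\in V_\theta^{(n)}$ are
\[
\big(t^{-n\omega(\kappa)}\psi_\kappa\big)_\kappa\in V_\theta,\qquad
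\omega(\kappa)=\sum_{j,a}\kappa_{ja}\,\#\{b<a\mid j(b)<j\}.
\]
The terms of $\omega(\kappa)$ with $j=j(a)$ vanish, so $\omega(\kappa)$ is independent of $n$.
\end{dfn}

The next lemma may be compared with the description of symmetric quasi-polynomials in \cite{V}.

\begin{lem}\label{L:coord}
For large $n$, taking coordinates is an isomorphism $V_\theta^{(n)}\to V_\theta$. Moreover $\dim V_\theta=\dim K_\theta$.
\end{lem}

\begin{proof}
Suppose $T_i\Psi=\Psi$. Let $\psi$ be the coefficient in $\Psi$ of a color sequence with $a_i>a_{i+1}$, and let $\psi'$ be the coefficient of the sequence with these two colors exchanged. By \eqref{E:T}, $s_i\psi'+(1-t)s_i\psi+\partial_i\psi=\psi$. Equivalently,
\begin{equation}\label{E:exch}
\psi'=tT_i^*\psi .
\end{equation}
So the $\psi_\kappa$ determine $\Psi$.

Conversely, let $g$ be symmetric in each $X_{ja}$ and satisfy \eqref{E:div}. By Lemma~\ref{L:adm},
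\begin{equation}\label{E:inv}
\Psi=\frac{P_\theta(g\,e_\kappa^\uparrow)}{\prod_{j,a}[\kappa_{ja}]!}
\end{equation}
lies in $V_\theta^{(n)}$. It is the sum of $S_v(g\,e_\kappa^\uparrow)$ over the minimal representatives $v$ of the cosets of the stabilizer of $e_\kappa^\uparrow$ in the Young subgroup. Only the longest $v$ can reach $e_\kappa^\downarrow$. To do so, each of its factors must exchange an increasing pair of colors, which it does with coefficient $1$. Hence $\psi_\kappa=g$.

Finally, $V_\theta$ has a basis of products of monomial symmetric functions. Such a product specifies a multiset of heights for each pair $(j,a)$, and by \S\ref{S:fixed} this is the same as a fixed point of type $\theta$.
\end{proof}

From now on we identify $V_\theta^{(n)}$ with $V_\theta$.

\begin{dfn}
For an infinite alphabet $X$, let $\Lambda_\cA(X)$ be the $\cA$-algebra generated by the $h_s[(1-t)X]$. For an alphabet of size $b$, let $\Lambda_\cA(X)=(1-t)^bP_b(\cA[X])$, where
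\[
P_b(f)=\sum_{g\in \mathfrak S_b}S_g(f)=\sum_{g\in \mathfrak S_b}g\Big(f\prod_{i<l}\frac{x_i-tx_l}{x_i-x_l}\Big).
\]
Let $V_\theta^\cA=V_\theta\cap\bigoplus_\kappa\bigotimes_{j,a}\Lambda_\cA(X_{ja})$.
\end{dfn}

By \cite[III.2]{M}, a basis of $\Lambda_\cA(X)$ is given by the Hall-Littlewood functions $Q_\lambda(X;t)$ in the infinite case. In the finite case a basis is given by the $(1-t)^bP_b(x^\lambda)=(t;t)_{b-\ell(\lambda)}Q_\lambda(X;t)$ with $\ell(\lambda)\le b$, and the divisibility in \eqref{E:div} selects those with $\ell(\lambda)=b$.

\subsection{Statement}

If $\pi:\cM_{\theta'}\to\cM_\theta$ is forgetful, then $P_\theta=\Pi P_{\theta'}$, where $\Pi$ is the sum of the $S_g$ over minimal coset representatives. By Lemma~\ref{L:adm}, $\Pi$ maps $V_{\theta'}^{(n)}$ to $V_\theta^{(n)}$. If $\pi=\sigma$, we also have an inclusion $V_\theta^{(n)}\subset V_{\theta'}^{(n)}$. If the last block of $\theta$ is a singleton, then $\gamma$ maps $V_\theta^{(n)}$ to the space of the rotated type. Finally, symmetric polynomials in the $Y_i$ of one block preserve $V_\theta^{(n)}$, again by Lemma~\ref{L:adm}.

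\begin{thm}\label{T:main}
For every type $\theta$ and every fixed point $p\in\cM_\theta$, the vector $H_p^{(n)}$ lies in $V_\theta^{(n)}$ for large $n$ and has a limit $H_p\in V_\theta$. Define $\Phi:K_\theta\to V_\theta$ by $\Phi([p])=H_p$.
\begin{enumerate}
\item The map $\Phi$ is an isomorphism. Each operator in the second row below converges as $n\to\infty$, and $\Phi$ identifies its limit with the operator above it:
\[
\begin{array}{c|c|c|c}
\pi_*&\sigma^*&\varrho_*\zz&\zz\\ \hline
\Pi&\text{inclusion}&\gamma&Y_i
\end{array}
\]
Here $i$ is the place occupied by the singleton in question. The maps $\Phi$ are the only ones which intertwine these operators and send each vacuum to $1$.
\item We have $\Phi(K_\theta^\cA)=V_\theta^\cA$.
\end{enumerate}
\end{thm}

The limits of the operators are computed in Section~\ref{S:DL}. We prove the existence of $H_p$ and assertion (1) in Section~\ref{S:Pieri}, and assertion (2) in Section~\ref{S:int}.

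\subsection{Example}

Take $r=2$ and $m=1$. Then $\cM_\theta$ is a Gieseker space, and its fixed points are pairs of partitions. Put $A=(1-t)X_{11}$, $B=(1-t)X_{12}$ and $u=u_1/u_2$. The formulas of Section~\ref{S:DL} give
\begin{align*}
H_{(1),\varnothing}&=h_1[A],\\
H_{\varnothing,(1)}&=h_1[A]+(1-u)h_1[B],\\
H_{(1),(1)}&=s_2[A]+t^{-1}s_{11}[A]+(t^{-1}-u)\,h_1[A]h_1[B].
\end{align*}
For $d_0=1$ the punctual locus is $\PP^1$, and
\[
\Phi([\cO_{\PP^1}])=\frac{H_{(1),\varnothing}}{1-u^{-1}}+\frac{H_{\varnothing,(1)}}{1-u}=h_1[A]+h_1[B].
\]
This element and $H_{(1),\varnothing}$ form a basis of $V_\theta^\cA$, in agreement with assertion (2).

\subsection{Normalization}

The Euler characteristic is an $\cA$-linear map $K_\theta^\cA\to\cA$ which sends $[p]$ to $1$. Assertion (2) therefore shows that the coefficients of $H_p$ in the Hall-Littlewood basis are Laurent polynomials which generate the unit ideal of $\cA$. This property determines $H_p$ among its scalar multiples, up to a sign and a monomial. In this sense $H_p$ is the integral form of the limiting eigenfunction.

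\section{Demazure-Lusztig operators}\label{S:DL}

\subsection{One alphabet}

Let $X$ be an alphabet of size $b$, and consider scalar polynomials in $X$ and a further variable $y$ which are symmetric in $X$. Define
\[
R=T_b\dotsm T_1,\qquad R^*=T_b^*\dotsm T_1^*,\qquad R'=t^bT_1^*\dotsm T_b^*,\qquad
\Sigma=\sum_{i=0}^bS_i\dotsm S_1 .
\]
For $R$ and $R^*$, the variable $y$ is $x_1$ in the input and $x_{b+1}$ in the output. For $R'$ it is the other way around. For $\Sigma$ we have $y=x_1$, and the output is symmetric in $X+y$.

\begin{lem}\label{L:one}
These operators commute with multiplication by symmetric functions of $X+y$, and
\begin{align*}
R(y^s)&=h_s[y+(1-t)X],& R'(y^s)&=y\,h_{s-1}[y+(1-t)X]+\delta_{s0}t^b,\\
R^*(y^s)&=h_s[y+(1-t^{-1})X],& \Sigma(y^s)&=\frac{h_s[(1-t)(X+y)]-\delta_{s0}t^{b+1}}{1-t}.
\end{align*}
\end{lem}

\begin{proof}
The first assertion and the case $s=0$ are clear. For $R$, $R^*$ and $R'$, iterate the identities
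\[
T_1\frac1{1-\zeta x_1}=\frac{1-t\zeta x_1}{(1-\zeta x_1)(1-\zeta x_2)},\qquad
tT_1^*\frac{x_2}{1-\zeta x_2}=\frac{x_1(1-t\zeta x_2)}{(1-\zeta x_1)(1-\zeta x_2)} .
\]
For $\Sigma$, let $s\ge1$ and $Z_i=(1-t)(x_1+\dotsb+x_i)$. By \eqref{E:rel} and the formula for $R$,
\[
S_i\dotsm S_1(x_1^s)=x_{i+1}h_{s-1}[x_{i+1}+Z_i]=\frac{h_s[Z_{i+1}]-h_s[Z_i]}{1-t},
\]
and the sum over $i$ telescopes.
\end{proof}

For an infinite alphabet $X$, we define the four operators on $\Lambda(X)[y]=\Lambda(X+y)[y]$ by the statement of the lemma, omitting the terms with $\delta_{s0}$. In each degree they are the limits of the operators above as $b\to\infty$.

\subsection{Merging, detaching and rotating}

Fix a block $j$ and abbreviate $X_a=X_{ja}$. A subscript $a$ on $R,R^*,R',\Sigma$ refers to this alphabet. We write $\psi\,e_a$ for an element of a summand in which the singleton under discussion has color $a$, and we call its variable $y$. Let $\sM$ denote $\Pi$ in the case $\pi=\mu$, and let $\sD$ denote the inclusion attached to $\sigma$.

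\begin{prop}\label{P:form}
In coordinates, we have
\begin{align}
\sM(\psi\,e_a)&=\Sigma_aR_{a-1}\dotsm R_1\psi,\label{E:M}\\
\sD(\psi)&=\sum_{a:\,X_a\ne\varnothing}t^{\epsilon_a}\big(R_1^*\dotsm R_{a-1}^*\,\psi|_{X_a\mapsto X_a+y}\big)e_a,\label{E:D}\\
\gamma(\psi(y)\,e_a)&=u_aq^{-1}y\,\psi(qy)\,e_a.\label{E:G}
\end{align}
In \eqref{E:M}, the alphabet $X_a+y$ is renamed $X_a$. In \eqref{E:D}, $\psi$ has content $\kappa$, and the integer
$\epsilon_a=\sum_{b<a}(\kappa_{jb}-n\delta_{j,j(b)})$ is independent of $n$. In particular, $\sM$, $\sD$ and $\gamma$ converge, and their limits are given by the same formulas.
\end{prop}

\begin{proof}
For \eqref{E:M}, number the places so that the singleton is at place $1$. By \eqref{E:inv}, we must symmetrize $\psi\cdot e_a\otimes e^\uparrow$ over the merged block. We have $e_a\otimes e^\uparrow=T_1\dotsm T_l(e')$, where $e'$ is the increasing word of the merged block and $l=\sum_{b<a}\kappa_{jb}$. For a constant tensor $v$, \eqref{E:T} gives $T_i(s_i(g)v)=g\,T_i(v)-\partial_i(g)v$. Since $PT_i=P$, it follows that
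\[
P(g\cdot T_iv)=P(T_i(g)\cdot v).
\]
So we may symmetrize $(T_l\dotsm T_1\psi)\,e'=(R_{a-1}\dotsm R_1\psi)\,e'$ instead. Symmetrizing first over the places of color $a$, and using \eqref{E:inv} again, gives \eqref{E:M}. The exponent $\omega$ does not change.

For \eqref{E:D}, move the last variable of $X_a$ to the right end of the block by means of \eqref{E:exch}. This gives the stated operator times $t^{\sum_{b<a}\kappa_{jb}}$, while $\omega$ increases by $\#\{b<a\mid j(b)=j\}$.

For \eqref{E:G}, rotation lowers $\omega$ by $a-1$, which cancels the factor $t^{-(a-1)n}$ in $\rho$.
\end{proof}

\subsection{Crossing}

Suppose a singleton stands immediately to the left of a block of size $b$. We move it across the block by the operator
\[
\sC=\sD\sM-\sM\sD .
\]
With the singleton at place $1$, the two terms are $\sum_{i\le b}S_i\dotsm S_1$ and $\sum_{i<b}S_i\dotsm S_1$. Hence $\sC=S_b\dotsm S_1$. For a singleton at place $i$ with variable $y$, \eqref{E:rel} now gives
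\begin{equation}\label{E:z}
yY_i=S_{i-1}\dotsm S_1\,\gamma\,S_{N-1}\dotsm S_i=\sC\dotsm\sC\,\gamma\,\sC\dotsm\sC ,
\end{equation}
with one factor $\sC$ for each of the other blocks. Multiplication by $y$ is injective and independent of $n$, so $Y_i$ converges on $V_\theta$.

\section{Pieri formulas}\label{S:Pieri}

\subsection{Matching the coefficients}

Let $\sigma:\cM_{\theta'}\to\cM_\theta$ unite block $j$ with a singleton on its right, and let $p\in\cM_\theta$ be a fixed point. A fixed point $p'$ over $p$ is obtained by moving one column of block $j$ into the singleton. This column must have the least $c$ among those of its color and height in the block. Hence, for large $n$, the points $p'$ correspond to the distinct letters in block $j$ of $\nu(p)$. Let $w$ be the weight of the column which is moved, and put
\[
c^{(n)}_{p'}=\prod_{w'}\frac{1-tw'/w}{1-w'/w},
\]
where $w'$ runs over the weights of the other columns $(a,c)$ in block $j$ with $c<n$.

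\begin{prop}\label{P:Pieri}
The coefficients $c^{(n)}_{p'}$ have nonzero limits $c_{p'}$, and
\[
\sD H_p^{(n)}=\sum_{p'}c^{(n)}_{p'}H_{p'}^{(n)},\qquad \sigma^*[p]=\sum_{p'}c_{p'}[p'].
\]
\end{prop}

\begin{proof}
The first formula follows from Lemma~\ref{L:sym} by grouping the words according to the last letter of block $j$.

For the second, write $\lambda(\sum_in_i\chi_i)=\prod_i(1-\chi_i)^{n_i}$ for nontrivial characters $\chi_i$. By localization, the coefficient of $[p']$ in $\sigma^*[p]$ is $\lambda(T_p^*\cM_\theta)/\lambda(T_{p'}^*\cM_{\theta'})$, which is nonzero. In \eqref{E:cot}, passing from $p$ to $p'$ replaces $G_j\overline{Q_j}$ by $(G_j-w)(\overline{Q_j}+w^{-1})+w\overline{Q_j}$. Therefore
\[
T_{p'}^*\cM_{\theta'}-T_p^*\cM_\theta=(1-t)\frac{G_j-w}{w}=(1-t)\sum_{w'}\frac{w'}w+\frac{t^nF_j}w .
\]
So the coefficient equals $c^{(n)}_{p'}/\lambda(t^nF_j/w)$ for every large $n$, and $\lambda(t^nF_j/w)\to1$.
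\end{proof}

By the definition of $\Pi$ and by \eqref{E:TE}, we also have
\begin{equation}\label{E:easy}
\Pi H_p^{(n)}=H_{\pi(p)}^{(n)},\qquad
\gamma H_p^{(n)}=wH_{\varrho(p)}^{(n)},\qquad
Y_iH_p^{(n)}=wH_p^{(n)},
\end{equation}
where $w$ is the weight of the singleton concerned.

\subsection{Proof of assertion (1)}

\textit{Existence.} Call $p$ \textit{good} if $H_p^{(n)}$ lies in $V_\theta^{(n)}$ for large $n$ and converges. For a vacuum, we may take $E_{\nu(p)}=\nu^0$. The symmetrization of a word of degree zero is unchanged by rearranging it within blocks, so \eqref{E:inv} shows that $H^{(n)}_p$ has coordinate $1$.

Suppose $p$ is good. Then so are $\mu(p)$ and $\varrho(p)$, by \eqref{E:easy} and Proposition~\ref{P:form}. So is each $p'$ with $\sigma(p')=p$. Indeed, the eigenvalues of $Y_i$ on the terms of $\sD H_p^{(n)}$ are distinct and independent of $n$. A fixed polynomial in $Y_i$ therefore extracts $c_{p'}^{(n)}H_{p'}^{(n)}$, and $c_{p'}\ne0$.

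Now let $p$ be any fixed point other than a vacuum. Choose a color which has a column not at rest, and take the last such column, with position $(h,j)$. Move it to $(h,j-1)$ if $j>1$, and to $(h-1,m)$ if $j=1$. This gives a fixed point with smaller $d_1+\dotsb+d_m$. From it we recover $p$ by detaching that column, rotating if $j=1$, and merging. By induction, every fixed point is good.

Passing to the limit in Proposition~\ref{P:Pieri} and \eqref{E:easy} shows that $\Phi$ intertwines $\mu_*$, $\sigma^*$, $\varrho_*\zz$, $\zz$ with the limits of $\sM$, $\sD$, $\gamma$, $Y_i$. The induction just given also proves the uniqueness of $\Phi$.

\textit{Nonvanishing.} Suppose $H_p=0$. Since $\omega\ge0$, for large $n$ all coefficients of the components $\psi_\kappa$ of $H_p^{(n)}$ have positive $t$-adic valuation. The operators $tT_i^*$ are defined over $\Z[t]$, so by \eqref{E:exch} the same is true of all components. Thus $\ev(H_p^{(n)})$ has positive valuation. But $\ev(H_p^{(n)})=\prod_j[N_j]!/([n]!)^r$ has valuation zero, a contradiction.

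\textit{Bijectivity.} The kernels of the maps $\Phi$ are preserved by $\sigma^*$ and $\zz$. Suppose that $[p]$ occurs in an element of the kernel in $K_\theta$. Choose $c_0$ such that all columns with $c\ge c_0$ are at rest in every fixed point of type $\theta$. Go through the columns $(a,c)$ of $p$ with $c<c_0$, in order of increasing $c$. For each one, apply $\sigma^*$ to the block containing it, and project onto the eigenspace of the new $\zz$ given by its weight.

The term $[p]$ survives this process, by Proposition~\ref{P:Pieri}. No other term does, because a weight determines its column and its height. So the class of a single fixed point lies in a kernel, which we have ruled out. Hence $\Phi$ is injective, and it is bijective by Lemma~\ref{L:coord}.

Finally, the bases $\{H_p^{(n)}\}$ converge to the basis $\{H_p\}$. So any operator whose matrix in these bases converges is itself convergent. By \eqref{E:easy}, this settles the case of an arbitrary $\Pi$. \qed

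\begin{rem}
For the same reason, if $s\ge1$, the sum of $Y_i^s$ over block $j$ converges. Its limit corresponds to multiplication by the tautological class $p_s[G_j]$.
\end{rem}

\subsection{The Carlsson-Mellit operators}

For the types of Example~\ref{X:Gies} with $k$ singletons, we have $\omega=0$ and
\[
\bigoplus_{d\ge k}V_\theta=y_1\dotsm y_k\,\K[y_1,\dotsc,y_k]\otimes(\K^r)^{\otimes k}\otimes\Lambda(X_1)\otimes\dotsb\otimes\Lambda(X_r).
\]
The geometric operators of \cite{CGM}, whose higher rank versions are studied in \cite{GGS}, are the following. There are the line bundles $\zz_1,\dotsc,\zz_k$, and the operators $\mathsf T_1,\dotsc,\mathsf T_{k-1}$, which act on fixed points by the first formula of \eqref{E:TE} in the weights of the singletons. There are also
\[
\dd_-=\mu_*,\qquad \dd_+=t^k(t-1)\varrho_*\sigma^*,
\]
where $\mu$ and $\sigma$ refer to the last block.

\begin{cor}\label{C:CM}
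Under $\Phi$, the operators $\mathsf T_i$, $\dd_-$ and $\zz_i$ are given by \eqref{E:T}, \eqref{E:M} and \eqref{E:z}, and
\[
\dd_+\psi=(t-1)\,T_1\dotsm T_k\,y_{k+1}\sum_{a=1}^r\big(R'_r\dotsm R'_{a+1}\,\psi|_{X_a\mapsto X_a+y_{k+1}}\big)e_a .
\]
The operator $\dd_-\mathsf T_k^{-1}\dotsm\mathsf T_1^{-1}\dd_+$ is multiplication by $(t-1)\,h_1[X_1+\dotsb+X_r]$.
\end{cor}

\begin{proof}
For $i<k$, $T_i$ commutes with $P_\theta$, so the claim for $\mathsf T_i$ follows from \eqref{E:TE}. The claims for $\dd_-$ and $\zz_i$ are part of Theorem~\ref{T:main}(1). By that theorem, $\varrho_*\sigma^*$ corresponds to the limit of $\gamma Y_N^{-1}$. If $\Psi$ is fixed by $T_{k+1},\dotsc,T_{N-1}$, then \eqref{E:gamma} and \eqref{E:rel} give
\[
\gamma Y_N^{-1}\Psi=x_1T_1^{-1}\dotsm T_k^{-1}\Psi=t^{-k}T_1\dotsm T_k\,x_{k+1}\Psi .
\]
The component of $\Psi$ with color $a$ at place $k+1$ is found by moving a variable of $X_a$ to the left, past the colors $a+1,\dotsc,r$, using \eqref{E:exch}. This produces $R'_r\dotsm R'_{a+1}$. Finally, by \eqref{E:rel},
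\[
\sM\,x_{k+1}\Psi=\sum_{i=k}^{N-1}x_{i+1}T_i\dotsm T_{k+1}\Psi=(x_{k+1}+\dotsb+x_N)\Psi .\qedhere
\]
\end{proof}

Let $r=1$, and apply the substitution $y_1\dotsm y_kF(X)\mapsto(t-1)^{-k}F[X/(t-1)]$. The formulas above become
\[
\dd_+F=T_1\dotsm T_kF[X+(t-1)y_{k+1}],\qquad
\dd_-\big(y_k^sF[X+(t-1)y_k]\big)=-h_{s+1}[-X]\,F[X],
\]
where in the second formula $F$ does not involve $y_k$. These define the polynomial representation of \cite{CM,CGM}, so $\Phi$ becomes the isomorphism \eqref{E:CGM}.

\section{Integral forms}\label{S:int}

We now prove assertion (2) of Theorem~\ref{T:main}. We show that one collection of operators preserves both lattices, and then that each lattice is generated from the vacua. The symbols $\sM,\sD,\gamma,\sC,\zz$ will denote both the limit operators and their geometric counterparts. Multiples of $(1-t)$ require some care, because $\sigma$ is not proper.

\subsection{Invariance of the lattices}

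\begin{lem}\label{L:alg}
The operators $\sM$, $(1-t)\sD$, $\gamma$, $\sC$ and $\zz$ preserve the lattices $V_\theta^\cA$.
\end{lem}

\begin{proof}
The lattice of a singleton is $(1-t)\cA[y]$. Put $\Lambda_\cA^+(X)=(1-t)\Lambda_\cA(X)[y]$. We need three facts.
\begin{enumerate}
\item[(a)] $R$ and $R^*$ preserve $\Lambda_\cA^+(X)$. If $\psi\in\Lambda_\cA^+(X)$ does not involve $y$, then $R^*\psi\equiv\psi$ modulo $(1-t)\Lambda_\cA^+(X)$.
\item[(b)] $\Sigma$ maps $\Lambda_\cA^+(X)$ into $\Lambda_\cA(X+y)$.
\item[(c)] If $X$ is finite, then $\Lambda_\cA(X+y)\subset\Lambda_\cA^+(X)$. If $X$ is infinite and $f\in\Lambda_\cA$, then $f(X+y)-f(X)\in\Lambda_\cA^+(X)$.
\end{enumerate}
For infinite $X$, these follow from Lemma~\ref{L:one} and the identity $h_s[(1-t)y]=(1-t)y^s$ for $s\ge1$. For finite $X$, (b) and (c) follow from the two coset factorizations of $P_{b+1}$ through $P_b$. To prove (a) for finite $X$, note that $T_b\dotsm T_1$ intertwines the symmetrizer in $x_2,\dotsc,x_{b+1}$ with the symmetrizer in $x_1,\dotsc,x_b$. The same holds with stars, and $P_b^*(f)=t^{-\binom b2}P_b(w_0f)$, where $w_0$ reverses the variables. Finally, $T_i^*\equiv s_i$ modulo $1-t$.

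By Proposition~\ref{P:form}, these facts prove the lemma for $\sM$, $(1-t)\sD$ and $\gamma$. They also show that
\[
(1-t)\sD\psi\equiv\psi\cdot(1-t)\sum_{j(a)=j}e_a
\]
modulo $1-t$ times the lattice. The operation on the right commutes with $\sM$. So $(1-t)\sC$ maps the lattice into $1-t$ times the lattice, which proves the claim for $\sC$. The claim for $\zz$ follows from \eqref{E:z}.
\end{proof}

On the geometric side, we use the localization sequence, the projective bundle theorem and homotopy invariance for $G_\T$; see \cite[Ch.~5]{CG}. Let $\cM^0$ be a moduli space with a chosen block, whose sheaf $\cG$ has rank $r_j$. Let $\cM^-$, $\cM^+$ and $\cM^\pm$ be the spaces obtained by splitting off a singleton from this block on the left, on the right, and on both sides. We use the same superscripts for the punctual loci.

The map $\mu:\cM^-\to\cM^0$ parametrizes subsheaves $\ell^-\subset\cG$ of length one. It is a relative Quot scheme, hence proper. The map $\sigma:\cM^+\to\cM^0$ parametrizes quotients $\cG\to\ell^+$ of length one supported away from infinity. Let $\xi^\pm$ be the support of $\ell^\pm$. Then $(\sigma,\xi^+):\cM^+\to\cM^0\times\C$ is the projectivization of $\cG$.

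On the punctual locus, the snake lemma shows that
\begin{equation}\label{E:tors}
\text{the torsion subsheaf of $\cG_j$ is }\ker(Q_{j-1}\to Q_j).
\end{equation}
It follows that $\cL^-=\mu^{-1}(\cL^0)$. It is also clear that $\cL^+=(\sigma,\xi^+)^{-1}(\cL^0\times0)$.

\begin{lem}\label{L:geo}
The operators $\pi_*$, $(1-t)\sD$, $\gamma$, $\sC$ and $\zz$ preserve the lattices $K_\theta^\cA$.
\end{lem}

\begin{proof}
This is clear for $\pi_*$, $\gamma$ and $\zz$. We represent classes in $G_\T(\cL)$ by complexes of vector bundles on $\cM$ which are exact off $\cL$. Then $(1-t)\sigma^*\alpha=(\sigma,\xi^+)^*(\alpha\boxtimes[\cO_0])$ is supported on $\cL^+$.

For $\sC$, let $Z=\cM^-\times_{\cM^0}\cM^+$, which is proper over $\cM^+$. The operator $\sD\sM$ is given by the kernel $\mathcal K_1\in G_\T(Z)$ which is the alternating sum of the Tor sheaves of this fiber product. The operator $\sM\sD$ is given by $\mathcal K_2=[\cO_{\cM^\pm}]$, where $\cM^\pm\subset Z$ is the zero scheme of the composite $\ell^-\to\cG\to\ell^+$.

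Let $Z_0\subset Z$ be the closed subset $\xi^-=\xi^+$. Off $Z_0$ the composite vanishes, so $Z$ agrees with $\cM^\pm$. By \eqref{E:dim}, $\cM^\pm$ is smooth of the expected dimension $\dim\cM^-+r_j$. Hence the higher Tor sheaves vanish off $Z_0$, and $\mathcal K_1=\mathcal K_2$ there. So $\mathcal K_1-\mathcal K_2$ comes from a class $\mathcal K\in G_\T(Z_0)$. Points of $Z_0$ lying over $\cL^-$ map to $\cL^+$. Convolution with $\mathcal K$ is therefore a map $G_\T(\cL^-)\to G_\T(\cL^+)$ which induces $\sC$.
\end{proof}

\subsection{The induction}\label{S:ind}

We delete all blocks with $r_j=k_j=0$, and we ignore types without fixed points, for which both lattices are zero. Define the \textit{size} of a type by
\[
|\theta|=d_0+\sum_{r_j>0}d_j .
\]
Merging preserves the size. Rotation raises it by one, and so do $\sD$ and $\sC$ when they are applied to a block of positive rank.

The number of singletons is at most $|\theta|$. Indeed, at a fixed point the column $(a,c)$ of a singleton is not at rest, so it contributes to $d_0$ or to $d_{j(a)}$. We may therefore argue by induction on the size and, for a fixed size, by downward induction on the number of singletons.

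\subsection{Generating the geometric lattice}

The last case in the following proof was suggested by the projectivization formula of Jiang and Leung \cite{JL}, although we do not use that formula.

\begin{prop}\label{P:sub}
We have $\Phi(K_\theta^\cA)\subset V_\theta^\cA$.
\end{prop}

\begin{proof}
Stratify $\cL^0$ by the dimension of the socle of $\cG$ at the origin. Over each stratum, the reduced preimage in $\cL^-$ is the bundle of lines in this socle. By the localization sequence, $\mu_*$ maps $G_\T(\cL^-)$ onto $G_\T(\mu(\cL^-))$, and the same holds after any equivariant base change. The image $\mu(\cL^-)$ is the locus where $\cG$ has torsion.

If $\theta$ has a block of rank zero and length at least two, then $\mu_*$ maps onto $K_\theta^\cA$. We are then done by induction and Lemma~\ref{L:alg}. So assume that all blocks of rank zero are singletons. Let $U\subset\cM_\theta$ be the open set where $\cG_j$ is torsion-free for all $j$ with $r_j>0$. By the first paragraph, the kernel of $G_\T(\cL_\theta)\to G_\T(\cL_\theta\cap U)$ is spanned by images of merges, which are covered by the induction. It remains to find classes which $\Phi$ sends into $V_\theta^\cA$ and whose restrictions span $G_\T(\cL_\theta\cap U)$.

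\underline{Case 1:} There is no singleton. At a point of $\cL_\theta\cap U$, all maps $Q_{j-1}\to Q_j$ are injective by \eqref{E:tors}. Their composite $Q_0\to Q_m\cong Q_0$ is multiplication by $\eta$, which is nilpotent. Hence all $Q_i$ vanish. So either $\cL_\theta\cap U$ is empty or $\theta$ is a vacuum, and the claim is clear.

\underline{Case 2:} The first block is a singleton. Then $K_\theta^\cA$ is the image under $\gamma$ of a lattice of smaller size, and Lemma~\ref{L:alg} applies.

\underline{Case 3:} The first singleton follows a block of rank $r_j>0$. Write $\cM_\theta=\cM^+$ in the notation above, and define $U^0\subset\cM^0$ and $U^-\subset\cM^-$ in the same way as $U$. Both $\cM^0$ and $\cM^-$ have smaller size. We divide $\cL^+\cap U$ into the open part lying over $U^0$ and its closed complement $B$.

The open part is a $\PP^{r_j-1}$-bundle over $\cL^0\cap U^0$, with tautological quotient $\ell^+$. Its Grothendieck group is spanned by the restrictions of the classes $\zz^i(1-t)\sD\alpha$, for $0\le i<r_j$ and $\alpha\in G_\T(\cL^0)$.

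To treat $B$, let $Z_U$ be the part of $Z$ lying over $U$. There the kernel of $\cG\to\ell^+$ is torsion-free, so $\ell^-\to\ell^+$ is an isomorphism. In particular $Z_U$ lies in $Z_0$ and does not meet $\cM^\pm$. Moreover, $Z_U$ parametrizes a point of $U^-$ together with a retraction of $\cG$ onto $\ell^-$. It is thus a torsor over $U^-$ under the vector bundle $\mathrm{Hom}(\cG/\ell^-,\ell^-)$ of rank $r_j$. So $Z_U$ is smooth of the expected dimension, and $\mathcal K$ restricts to $[\cO_{Z_U}]$.

It follows that, for $\beta\in G_\T(\cL^-)$, the restriction of $\sC\beta$ to $\cL^+\cap U$ is computed in three steps. We restrict $\beta$ to $\cL^-\cap U^-$, pull it back to the torsor, and push it forward to $B$. The first two steps are surjective, by the localization sequence and homotopy invariance. The third is push-forward along a base change of $\mu$ with image $B$, so it is surjective too.

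Thus the classes $\zz^i(1-t)\sD\alpha$ and $\sC\beta$ span $G_\T(\cL^+\cap U)$. By induction and Lemma~\ref{L:alg}, $\Phi$ sends them into $V_\theta^\cA$.
\end{proof}

\subsection{Generating the algebraic lattice}

Let $\mathrm{pr}_j$ be the projection of $V_\theta$ which discards the summands in which some finite alphabet of block $j$ is nonempty, and sets the infinite alphabets of block $j$ to zero. It vanishes if block $j$ has rank zero.

\begin{lem}\label{L:merge}
Every element of $V_\theta^\cA\cap\ker\mathrm{pr}_j$ is obtained from a lattice element by merging a singleton into block $j$.
\end{lem}

\begin{proof}
This module is spanned by products $\psi$ of Hall-Littlewood basis elements having a nontrivial factor in block $j$. Here a factor is nontrivial if its alphabet is finite and nonempty, or if its alphabet is infinite and its degree is positive. We use induction on the least color $a$ of such a factor.

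This factor can be written as $\Sigma(g)$ with $g\in\Lambda_\cA^+(X)$. We may take $g$ divisible by $y$ if $j\le j(a)$, and also by the variables of $X$ if $j<j(a)$. For a finite alphabet this follows from the definition of the lattice, and for an infinite one it follows from Lemma~\ref{L:one}. Replace the factor by $g\,e_a$ and apply \eqref{E:M}. Each $R_b$ becomes the identity at $X_b=0$. So the result differs from $\psi$ by a lattice element which vanishes when the infinite alphabets $X_b$ with $b<a$ are set to zero. The induction applies to this difference.
\end{proof}

\begin{prop}\label{P:sup}
We have $V_\theta^\cA\subset\Phi(K_\theta^\cA)$.
\end{prop}

\begin{proof}
By Lemmas~\ref{L:geo} and~\ref{L:merge} and the induction of \S\ref{S:ind}, we may assume that all blocks of rank zero are singletons. For the same reason, we need only consider \textit{monomials}
\[
\psi=\prod_{\text{singletons }i}(1-t)\,y_i^{h_i}e_{a_i},
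\]
in which all factors belonging to blocks of positive rank are trivial. If there is no singleton, then $\theta$ is a vacuum and $\psi=1$.

We first carry out the induction for the types with all $r_j\le1$. If the first block is a singleton, then by \eqref{E:G} $\psi$ is a unit times the image of a monomial under $\gamma$. Otherwise the first singleton follows a block $j$ of rank one. Let $a$ be the color with $j(a)=j$, and let $y^he_b$ be the letter of this singleton. If $y^he_b=e_a$, then by \eqref{E:D} $\psi$ is a unit times the image of a monomial under $(1-t)\sD$.

In the remaining case $y^he_b\in W_{j-1}$. So there is a monomial $\psi^-$ with the same letters in which this singleton precedes block $j$. We claim that $\mathrm{pr}_j\sC\psi^-$ is a power of $t$ times $\psi$. By \eqref{E:M}, merging $y^he_b$ into the trivial block gives
\[
y^h\quad(b<a),\qquad \frac{h_h[(1-t)X_a]}{1-t}\quad(b=a),\qquad h_h[y+(1-t)X_a]\quad(b>a).
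\]
Here $X_b=\{y\}$ when $b\ne a$, and $h\ge1$ when $b=a$. Each of these is killed by $\mathrm{pr}_j$. Since $\sD\psi^-$ is again trivial in block $j$, we get $\mathrm{pr}_j\sM\sD\psi^-=0$. In $\mathrm{pr}_j\sD\sM\psi^-$, only the term of \eqref{E:D} of color $b$ survives, and at $X_a=0$ it is a power of $t$ times $y^he_b$. This proves the claim. By Lemmas~\ref{L:alg} and~\ref{L:merge}, $\psi$ is therefore a unit times $\sC\psi^-$ plus a merge of a lattice element. In all three cases, Lemma~\ref{L:geo} completes the inductive step.

Now let the $r_j$ be arbitrary. Subdivide each block of rank $r_j>0$ into $r_j$ blocks of rank one. The letters of $\psi$ define a monomial $\psi'$ of a type $\theta'$ with these blocks, and $\psi'\in\Phi(K_{\theta'}^\cA)$ by the case just treated. The symmetrization of a word is unchanged when letters of height zero are rearranged within a block consisting of such letters. Also, $\psi$ and $\psi'$ have the same exponent $\omega$. So \eqref{E:inv} shows that, for every large $n$, the composite of the operators $\Pi$ from $\theta'$ to $\theta$ sends $\psi'$ to $\psi$. By Theorem~\ref{T:main}(1) and Lemma~\ref{L:geo}, $\psi\in\Phi(K_\theta^\cA)$.
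\end{proof}

Propositions~\ref{P:sub} and~\ref{P:sup} together prove assertion (2) of Theorem~\ref{T:main}.

\end{document}
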